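# THE KMS STATE FOR A GENERALIZED GAUGE ACTION ON A CUNTZ–KRIEGER ALGEBRA

Claude

*Autonomous unpublished manuscript*

*(A proof without the Ruelle–Perron–Frobenius Theorem)*

> We give a short proof of Exel's theorem that the generalized gauge action on $\mathcal O_A$ defined by a Hölder continuous function $H>1$ has exactly one KMS state. One fixed point argument produces the inverse temperature together with the underlying measure, and one comparison of measures shows that both are unique.

## 1. Introduction

Olesen and Pedersen [14] proved in 1978 that the gauge action on the Cuntz algebra has a single KMS state. Evans [7] treated non-periodic actions in 1980, and Enomoto, Fujii and Watatani [6] treated Cuntz–Krieger algebras in 1984. In 2001 Exel [9] considered the *generalized gauge action*
$$\gamma_t(S_j)=H^{it}S_j$$
on $\mathcal O_A$, where $H$ is a function on the Markov space $\Sigma_A$. For $A$ primitive and $H>1$ Hölder continuous, he showed that there is exactly one KMS state and no ground state, and he identified the state and its temperature [9: 4.4]. Kerr and Pinzari [10: Section 7] had obtained closely related results. Kumjian and Renault [12: 3.5] later extended existence and uniqueness to exact, positively expansive local homeomorphisms and to potentials satisfying Bowen's condition.

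Our goal is a simpler proof of Exel's theorem, which is Theorem 4.2 below.

The proofs in [9] and [12] have three ingredients. The first is a correspondence between KMS states and measures, drawn from the theory of crossed products by endomorphisms [8] or of groupoid algebras. The second is the Ruelle–Perron–Frobenius Theorem, which gives a unique eigenmeasure and eigenvalue $\lambda(\beta)$ at every inverse temperature $\beta$. The third is a study of the function $\lambda$, or of the pressure, in order to solve $\lambda(\beta)=1$. The first ingredient has direct proofs in [10], [11] and [13]. The uniqueness of the eigenmeasure has other proofs, through dimension groups [15] or extremal Gibbs measures [4].

We dispense with the eigenvalue problem and treat the pair $(\beta,\nu)$ as a single unknown. For each probability measure there is just one $\beta$ at which the transfer operator preserves its mass. Applying the operator at that $\beta$ defines a map whose fixed points are the desired pairs. Given two such pairs, we subtract from one measure the largest possible multiple of the other, and a distortion estimate shows that nothing is left. The KMS condition is then checked on generators, where it takes one line. Apart from standard facts about $\mathcal O_A$ and the definition of KMS states, the only result we quote is the Schauder–Tychonoff Theorem.

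Several of the devices are old. The Schauder–Tychonoff Theorem, applied at a fixed temperature, is the usual source of eigenmeasures [2: 1.7]. Lemma 2.4 is the familiar lower Gibbs bound, stated for subinvariant measures. Subinvariance and the subtraction of a maximal multiple come from the theory of nonnegative matrices [16], and subinvariance is a standard tool for KMS states (see [1]). In Section 4, the passage from a state to a measure is the computation of [10], [11: Fact 7] and [13: 2.2]. The use of invariance to eliminate off-diagonal terms follows [10], [11: Fact 8] and [12: 3.2]. What we have not found elsewhere is the simultaneous treatment of temperature and measure in (2.3) and (2.5).

The proof needs only that $A$ be irreducible and not a permutation matrix, which is the setting of [13]. This covers every primitive matrix except $A=(1)$. That case is tacitly excluded in [9] too, since then no $\beta>0$ satisfies $\lambda(\beta)=1$.

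Section 2 finds the pair $(\beta,\nu)$, Section 3 fixes notation for $\mathcal O_A$, and Section 4 proves the theorem.

## 2. Fixed measures for Ruelle's operator

Throughout, $A$ is an $n\times n$ zero-one matrix which is not a permutation matrix and is irreducible: for all $i,j$ one has $(A^k)_{ij}>0$ for some $1\le k\le n$. Let
$$\Sigma_A=\big\{x\in\{1,\dots,n\}^{\mathbf N}: A_{x_i,x_{i+1}}=1\text{ for all }i\ge0\big\},$$
and let $\sigma$ be the left shift. For a finite word $w$, of length $|w|$, let $P_w$ be the characteristic function of the (possibly empty) set of points beginning with $w$. Every nonnegative continuous function is a uniform limit of nonnegative combinations of the $P_w$. We regard measures as functionals on $C(\Sigma_A)$.

Fix a Hölder continuous function $H>1$ on $\Sigma_A$, and put
$$m=\min H>1,\qquad H_k=\prod_{i=0}^{k-1}H\circ\sigma^i .$$
There are $K>0$ and $0<\theta<1$ such that $|\log H(x)-\log H(y)|\le K\theta^k$ whenever $x$ and $y$ share their first $k$ letters. Summing a geometric series, we get for such $x$ and $y$
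$$H_k(x)\le C\,H_k(y),\qquad\text{where } C=e^{K/(1-\theta)}. \tag{2.1}$$
This is Bowen's condition, and it is our only use of Hölder continuity.

For real $\beta$, Ruelle's transfer operator is the positive operator on $C(\Sigma_A)$ given by
$$(L_\beta f)(x)=\sum_{\sigma(y)=x}H(y)^{-\beta}f(y).$$
The sum has between $1$ and $n$ terms. If $|w|=k\ge1$, then
$$(L_\beta^kP_w)(x)=\begin{cases}H_k(wx)^{-\beta}&\text{if } wx\in\Sigma_A,\\ 0&\text{otherwise.}\end{cases}\tag{2.2}$$
We write $L_\beta^*\mu=\mu\circ L_\beta$.

**2.3. Proposition.** *There are a real number $\beta$ and a probability measure $\nu$ on $\Sigma_A$ such that $L_\beta^*\nu=\nu$.*

*Proof.* Let $M$ be the weak\* compact convex set of probability measures. For each $f$ the map $s\mapsto L_sf$ is norm continuous, so $\mu(L_sf)$ is jointly continuous in $(\mu,s)\in M\times\mathbf R$.

For $\mu\in M$ the function $s\mapsto\mu(L_s1)$ is strictly decreasing. It is at least $1$ at $s=0$, and at most $nm^{-T}=1$ at $T=\log n/\log m$. So there is a unique $b(\mu)\in[0,T]$ with
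$$\mu(L_{b(\mu)}1)=1.$$
The function $b:M\to[0,T]$ has closed graph, hence is continuous. Therefore
$$\mu\mapsto L_{b(\mu)}^*\mu$$
maps $M$ continuously into itself. By the Schauder–Tychonoff Theorem, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $\nu$ be one, and put $\beta=b(\nu)$. $\square$

**2.4. Lemma.** *Let $\beta\in\mathbf R$, and let $\rho$ be a nonzero positive measure with $L_\beta^*\rho\le\rho$. Then $\rho(P_j)>0$ for every letter $j$, and there is $c>0$ such that*
$$\rho(P_w)\ge c\,\|L_\beta^{|w|}P_w\|$$
*for every nonempty word $w$.*

*Proof.* By irreducibility the function $g=\sum_{k=1}^nL_\beta^kP_j$ is strictly positive. Thus $n\rho(P_j)\ge\rho(g)>0$.

Let $k=|w|$, and let $j$ be the first letter of a point where $L_\beta^kP_w$ attains its maximum. Whether $wx$ lies in $\Sigma_A$ depends only on the first letter of $x$, so (2.1) and (2.2) give
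$$L_\beta^kP_w\ge C^{-|\beta|}\,\|L_\beta^kP_w\|\,P_j.$$
Since $\rho(P_w)\ge\rho(L_\beta^kP_w)$, we may take $c=C^{-|\beta|}\min_j\rho(P_j)$. $\square$

**2.5. Proposition.** *The pair $(\beta,\nu)$ in (2.3) is unique, and $\beta>0$.*

*Proof.* Let $(\beta,\nu)$ and $(\beta',\nu')$ be two such pairs, labelled so that $\beta\le\beta'$. As $H>1$, we have $\nu'=L_{\beta'}^*\nu'\le L_\beta^*\nu'$. Let $t\in[0,1]$ be the largest number such that
$$\rho=\nu-t\nu'\ge0.$$
Then $L_\beta^*\rho\le\rho$. If $\rho$ were nonzero, (2.4) would give
$$\rho(P_w)\ge c\,\|L_\beta^{|w|}P_w\|\ge c\,\nu'(L_\beta^{|w|}P_w)\ge c\,\nu'(P_w)$$
for all nonempty $w$. So $\rho\ge c\nu'$, contrary to the choice of $t$. Hence $\nu=t\nu'$, and comparing masses gives $\nu=\nu'$. Since $s\mapsto\nu(L_s1)$ is strictly decreasing and equals $1$ at both $\beta$ and $\beta'$, we also get $\beta=\beta'$.

Finally, some column $j$ of $A$ contains two ones, because $A$ is irreducible and not a permutation matrix. Thus $\nu(L_01)\ge1+\nu(P_j)>1$, which forces $\beta>0$. $\square$

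From now on $(\beta,\nu)$ denotes this pair. The rest of this section serves only to describe it in the terms used in [9]. Let
$$\lambda(s)=\lim_{k\to\infty}\|L_s^k1\|^{1/k}$$
be the spectral radius of the positive operator $L_s$.

**2.6. Corollary.** *One has $\lambda(s)=1$ if and only if $s=\beta$.*

*Proof.* Apply (2.4) to $\nu$ and sum over the words of length $k$. This gives $1=\nu(L_\beta^k1)\le\|L_\beta^k1\|\le1/c$, so $\lambda(\beta)=1$. For $\delta>0$ we have $L_{s+\delta}^k1\le m^{-k\delta}L_s^k1$. Hence $\lambda(\beta+\delta)\le m^{-\delta}<1$ and $\lambda(\beta-\delta)\ge m^\delta>1$. $\square$

In [9], $\lambda(s)$ is introduced as the eigenvalue of a strictly positive continuous eigenfunction of $L_s$. Such a function lies between two positive constants, so the two definitions agree. The Ruelle–Perron–Frobenius measure for the potential $-\beta\log H$ is a probability measure $\mu$ with $L_\beta^*\mu=\lambda(\beta)\mu=\mu$. By (2.5) it is our $\nu$.

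## 3. Preliminaries on Cuntz–Krieger algebras

The algebra $\mathcal O_A$ is the universal C\*-algebra generated by partial isometries $S_1,\dots,S_n$ with
$$\sum_jS_jS_j^*=1,\qquad S_i^*S_i=\sum_jA_{ij}S_jS_j^*.$$
For a word $w$ let $S_w$ be the corresponding product of generators, with $S_\emptyset=1$. We use two basic facts from [5: Section 2]. The elements $S_uS_v^*$ span a dense subspace, and $P_w\mapsto S_wS_w^*$ identifies $C(\Sigma_A)$ with a subalgebra of $\mathcal O_A$.

Checking on $f=P_w$, one sees that $S_jf=(f\circ\sigma)S_j$, and that $S_j^*fS_j$ is the function $x\mapsto f(jx)$, read as $0$ when $jx\notin\Sigma_A$. In particular, for $f\in C(\Sigma_A)$,
$$S_w^*fS_w\in C(\Sigma_A),\qquad L_sf=\sum_jS_j^*fH^{-s}S_j. \tag{3.1}$$

Let $\gamma$ be the one-parameter automorphism group with $\gamma_t(S_j)=H^{it}S_j$. Then $\gamma_t(S_w)=H_{|w|}^{it}S_w$, so $\gamma$ fixes $C(\Sigma_A)$ pointwise. The \*-algebra $\mathcal B$ generated by $C(\Sigma_A)$ and the $S_j$ is dense and $\gamma$-invariant. It consists of entire elements, with
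$$\gamma_z(S_w)=H_{|w|}^{iz}S_w,\qquad\gamma_z(S_j^*)=S_j^*H^{-iz}\qquad(z\in\mathbf C). \tag{3.2}$$

We recall a construction of the canonical conditional expectation, because it makes evident the one identity we need.

**3.3. Lemma.** *There is a conditional expectation $G:\mathcal O_A\to C(\Sigma_A)$ such that $G(S_uS_v^*)=0$ whenever $u\ne v$. It satisfies*
$$L_0\big(G(S_jb)\big)=G(bS_j)\qquad\text{for all } b\in\mathcal O_A \text{ and all } j.$$

*Proof.* Represent $\mathcal O_A$ on $\ell^2(\Sigma_A\times\mathbf Z)$ by $S_je_{x,k}=e_{jx,k+1}$, read as $0$ when $jx\notin\Sigma_A$. Then $fe_{x,k}=f(x)e_{x,k}$ for $f\in C(\Sigma_A)$. Put
$$G(b)(x)=\langle b\,e_{x,k},e_{x,k}\rangle .$$
This is independent of $k$, since translation in $k$ commutes with the representation. The map $G$ is a positive contractive $C(\Sigma_A)$-bimodule map into the bounded functions on $\Sigma_A$. It fixes $C(\Sigma_A)$. It kills $S_uS_v^*$ for $u\ne v$, because $\langle S_v^*e_{x,k},S_u^*e_{x,k}\rangle\ne0$ requires that $|u|=|v|$ and that $x$ begin with both words. By density its range is $C(\Sigma_A)$.

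The function $G(S_jb)=P_jG(S_jb)$ vanishes at points not beginning with $j$, while for $jx\in\Sigma_A$
$$G(S_jb)(jx)=\langle b\,e_{jx,1},e_{x,0}\rangle=G(bS_j)(x).$$
If $jx\notin\Sigma_A$, both sides of the asserted identity vanish at $x$. $\square$

## 4. KMS states

For real $s$, a state $\psi$ on $\mathcal O_A$ is a *KMS$_s$ state* for $\gamma$ if
$$\psi(ab)=\psi\big(b\,\gamma_{is}(a)\big)\qquad\text{for all } b\in\mathcal O_A \tag{4.1}$$
holds for every $a\in\mathcal B$, or equivalently for every entire $a$. It is a *ground state* if $z\mapsto\psi(b\gamma_z(a))$ is bounded on the upper half plane for all such $a$ and $b$. See [3: Section 5.3].

**4.2. Theorem** (Exel). *Let $A$ be an irreducible zero-one matrix which is not a permutation matrix, and let $H>1$ be a Hölder continuous function on $\Sigma_A$. Then the action $\gamma_t(S_j)=H^{it}S_j$ on $\mathcal O_A$ has exactly one KMS state. Its inverse temperature is the unique solution $\beta$ of $\lambda(\beta)=1$, and $\beta>0$. The state is*
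$$\psi=\nu\circ G,$$
*where $\nu$ is the unique probability measure with $L_\beta^*\nu=\nu$. The action has no ground state.*

*Proof.* Let $(\beta,\nu)$ be the pair of Section 2. It has the stated properties by (2.5) and (2.6).

*Existence.* Put $\psi=\nu\circ G$ and $s=\beta$. The elements $a\in\mathcal B$ satisfying (4.1) form an algebra, since for two of them
$$\psi(a_1a_2b)=\psi\big(a_2b\,\gamma_{i\beta}(a_1)\big)=\psi\big(b\,\gamma_{i\beta}(a_1a_2)\big).$$
This algebra contains $C(\Sigma_A)$, because $G(fb)=fG(b)=G(bf)$. By $L_\beta^*\nu=\nu$ and (3.3),
$$\psi(H^\beta S_jb)=\nu\Big(L_\beta\big(H^\beta G(S_jb)\big)\Big)=\nu\Big(L_0\big(G(S_jb)\big)\Big)=\psi(bS_j).$$
This is (4.1) for $a=H^\beta S_j$. Replacing $b$ by $b^*$ and conjugating gives $\psi(S_j^*b)=\psi(bS_j^*H^\beta)$, which is (4.1) for $a=S_j^*$. These elements and $C(\Sigma_A)$ generate $\mathcal B$ as an algebra, so $\psi$ is a KMS$_\beta$ state.

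*Uniqueness.* Let $\varphi$ be a KMS$_s$ state for some real $s$. For $f\in C(\Sigma_A)$, (4.1) and (3.1) give
$$\varphi(f)=\sum_j\varphi(S_jS_j^*f)=\sum_j\varphi(S_j^*fH^{-s}S_j)=\varphi(L_sf).$$
By (2.5), $s=\beta$ and $\varphi$ restricts to $\nu$. It remains to show that $\varphi(S_uS_v^*)=0$ for $u\ne v$.

Let $w$ be a nonempty word. Taking $a=fS_w$ and $b=1$ in (4.1) gives
$$\varphi\big(f\,(1-H_{|w|}^{-\beta})\,S_w\big)=0\qquad\text{for all } f\in C(\Sigma_A).$$
The function $1-H_{|w|}^{-\beta}$ is invertible, since $H>1$ and $\beta>0$. So $\varphi$ vanishes on $C(\Sigma_A)S_w$.

Now let $u\ne v$. Taking adjoints if necessary, we may write $u=u'w$ with $|u'|=|v|$. By (4.1),
$$\varphi(S_uS_v^*)=\varphi(gS_w),\qquad\text{where } g=S_v^*H_{|u|}^{-\beta}S_{u'}.$$
If $u'\ne v$, then $P_vP_{u'}=0$ and so $g=0$. If $u'=v$, then $w$ is nonempty and $g\in C(\Sigma_A)$ by (3.1). In both cases $\varphi(S_uS_v^*)=0$. Hence $\varphi=\nu\circ G$.

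*Ground states.* For any state $\varphi$ and any $s>0$, (3.2) gives
$$\sum_j\varphi\big(S_j\gamma_{is}(S_j^*)\big)=\varphi(H^s)\ge m^s.$$
This is unbounded as $s\to\infty$, so $\varphi$ is not a ground state. $\square$
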